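\documentclass{llncs}
\usepackage{times}
\usepackage{latexsym,amsmath,amssymb,url}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\clip}{\operatorname{clip}}
\newcommand{\shr}{\operatorname{shr}}

\begin{document}

\title{Compressing Linear Equations Over $\mathbb{F}_2$: A Randomized Polynomial Kernel for MaxLin2 Parameterized Above Average}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
\noindent
An instance of {\sc MaxLin2-AA}[$k$] is a system of linear equations over $\F$ with positive integral weights summing to $W$. The question is whether some assignment satisfies weight at least $W/2+k$, and $k$ is the parameter. Crowston et al. (2011) obtained a kernel with $O(k^2\log k)$ variables, but possibly exponentially many equations, and asked whether there is a kernel of polynomial size. We give a randomized kernel of size $k^{O(1)}$ with error probability at most $2^{-k}$. For every fixed $\delta>0$, we also give a deterministic kernel with at most $(2+\delta)k$ variables and a deterministic algorithm whose dependence on $k$ is $(4+\delta)^k$, in place of $2^{O(k\log k)}$.

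The polynomial kernel follows from a theorem on pseudo-boolean functions: if $f:\F^n\to\mathbb{R}$ has integral Fourier coefficients and the mean of $|f|$ is at most $L$, then $f$ is computed exactly by a Boolean circuit of size $(nL)^{O(1)}$, however many of its coefficients are non-zero.
\end{abstract}

\pagestyle{plain}

\section{Introduction}\label{sec:intro}

\noindent{\bf 1.1 MaxLin2-AA.}
Consider a system $S$ of $m$ weighted linear equations in $n$ variables over $\F$, of total weight $W$. A random assignment satisfies weight $W/2$ on average, and H\aa stad \cite{Has} showed that it is NP-hard to improve on the resulting approximation ratio by any constant. Mahajan et al. \cite{MRS} therefore proposed to measure a solution by its gain over $W/2$.
\begin{quote}
{\sc MaxLin2-AA}[$k$]\\ \nopagebreak
\emph{Instance:} A system $S$ of equations $v_j\cdot x=b_j$ with positive integral weights $w_j$, where $0\ne v_j\in\F^n$, $b_j\in\F$, $j=1,\ldots,m$, and an integer $k\ge0$.\\ \nopagebreak
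\emph{Parameter:} $k$.\\ \nopagebreak
\emph{Question:} Does some $x\in\F^n$ satisfy equations of total weight at least $W/2+k$?
\end{quote}

Gutin et al. \cite{GKSY} found polynomial kernels for several special cases, including that of a bounded number of variables per equation. Crowston et al. \cite{CGJKR} dealt with systems in which $m$ is subexponential in $n$. The general problem was shown to be fixed-parameter tractable by Crowston, Fellows, Gutin, Jones, Rosamond, Thomass\'e and Yeo \cite{CFG}; see also the journal version \cite{CFGJ}. They obtained a kernel with $O(k^2\log k)$ variables and an algorithm of running time $2^{O(k\log k)}|S|^{O(1)}$, where $|S|$ is the bit length of $S$. To our knowledge, these bounds have not been improved since. Their kernel may have exponentially many equations, and the existence of a kernel of polynomial size is posed as an open problem in \cite{CFG} and in the survey \cite{GY}.

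\vspace{3mm}

\noindent{\bf 1.2 Main Results and Structure of the Paper.}
Our main result is Theorem \ref{thm:main}: {\sc MaxLin2-AA}[$k$] has a randomized kernel whose total size is polynomial in $k$. No restriction is placed on the weights or on the lengths of the equations. The kernel has two-sided error at most $2^{-k}$, and we have not been able to remove the randomness. Without randomness, Theorem \ref{thm:linear} reduces the number of variables from $O(k^2\log k)$ to $(2+\delta)k$ and the running time to $(4+\delta)^k|S|^{O(1)}$. In both kernels the new parameter is polynomial in $k$.

Section \ref{sec:prelim} contains notation and preprocessing. Theorem \ref{thm:linear} is proved in Section \ref{sec:linear}. In Section \ref{sec:circuit}, which is independent of Section \ref{sec:linear}, we prove Theorem \ref{thm:circuit} on small circuits for functions with integral Fourier coefficients. We derive Theorem \ref{thm:main} from it in Section \ref{sec:appl} and list open problems in Section \ref{sec:open}.

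\vspace{3mm}

\noindent{\bf 1.3 Methods and Related Results.}
A {\sc No}-instance can have very many equations. For example, the $2^n-1$ equations $v\cdot x=1$, $v\ne0$, with unit weights form a {\sc No}-instance for $k=1$. Instead of deleting equations, we build a small circuit that evaluates the weight satisfied by a given assignment, and then encode this circuit as a new system.

In a {\sc No}-instance the signed weights form an integer-valued function on $\F^n$ of spectral norm less than $4k$. Green and Sanders \cite{GS} and Sanders \cite{San} decomposed functions of small spectral norm into indicators of subspaces. For Boolean functions, Shpilka et al. \cite{STV} obtained parity decision trees. The bounds in these results are at least exponential in the norm, so they do not give polynomial kernels, and we do not use them.

Our tools come from sparse Fourier algorithms. We use the algorithm of Goldreich and Levin \cite{GL} and Kushilevitz and Mansour \cite{KM}, and random hashing of Fourier coefficients into cosets, as in \cite{GOSSW}. Lemma \ref{lem:recover} is a version of the standard recovery method by hashing and bit tests, cf. Cheraghchi and Indyk \cite{CI}. The new step is to run this method on a chain of nested hash functions, using integrality to remove the error at every link. Section \ref{sec:linear} uses the expanders of Guruswami et al. \cite{GUV} and a weighted count of collisions that goes back to Berinde et al. \cite{BGIKS}. The idea of raising the mean by imposing one equation at a time is that of Algorithm $\cal H$ in \cite{CGJKR,CFG}.

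\vspace{3mm}

\noindent{\bf 1.4 Kernelization.}
As in \cite{CFG}, a \emph{kernelization} transforms an instance with parameter $k$, in polynomial time, into an equivalent instance of the same problem (the \emph{kernel}) whose size and parameter are bounded by functions of $k$. In a \emph{randomized} kernelization the bounds on time, size and parameter always hold, while equivalence may fail with a stated probability. A well-known example is the randomized polynomial kernel for {\sc Odd Cycle Transversal} \cite{KW}. Our circuits have fan-in at most two, and logarithms are binary.

\section{Maximum Excess and Reduced Instances}\label{sec:prelim}

For $v,x\in\F^n$ let $\chi_v(x)=(-1)^{v\cdot x}$. Every $f:\F^n\to\mathbb{R}$ has a unique Fourier expansion $f=\sum_v\hat f(v)\chi_v$. With means taken over $\F^n$, we have $\Ex f=\hat f(0)$ and $\Ex f^2=\sum_v\hat f(v)^2$. We call $f$ \emph{integral} if all $\hat f(v)$ are integers. An algorithm is given such a function as the list of its non-zero coefficients. For $C\subseteq\F^n$ put
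$$f_C(x)=\sum_{v\in C}\hat f(v)\chi_v(x).$$
If $H$ is a subspace, then $f_H(x)$ is the mean of $f$ on $x+H^\perp$.

The \emph{excess} of $S$ is the function $\sum_j w_j(-1)^{b_j}\chi_{v_j}$, that is, satisfied weight minus falsified weight.

\begin{remark}\label{rem:excess}
The answer is {\sc Yes} exactly when the excess attains a value of at least $2k$. The excess is integral and has mean zero. Conversely, every integral $f$ of mean zero is the excess of a system with one equation of weight $|\hat f(v)|$ for each non-zero coefficient.
\end{remark}

A system is \emph{irreducible} if the vectors $v_j$ are distinct and span $\F^n$; in particular, $n\le m$. We use the kernelization of \cite{CFG} as a first step.

\begin{theorem}\label{thm:old}\cite{CFG}
In polynomial time we can either solve an instance of {\sc MaxLin2-AA}[$k$] or replace it by an equivalent instance, with the same $k$, whose system is irreducible and has $O(k^2\log k)$ variables.
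\end{theorem}

\begin{lemma}\label{lem:norm}
If $\Ex f=0$ and $\max f<2k$, then $|\hat f(v)|<2k$ for all $v$, and $\Ex|f|<4k$.
\end{lemma}
\begin{proof}
For $v\neq0$, the mean of $f$ on one of the hyperplanes $v\cdot x=0$ and $v\cdot x=1$ equals $|\hat f(v)|$. Also, $\Ex|f|=2\,\Ex\max\{f,0\}<4k$.\qed
\end{proof}

Call an instance \emph{reduced} if $k\ge1$, its system is nonempty and as in Theorem \ref{thm:old}, and all weights are less than $2k$. By Theorem \ref{thm:old} and Lemma \ref{lem:norm}, it suffices to consider reduced instances. Whenever a kernelization solves an instance, it outputs a fixed instance with the same answer.

\section{A Linear Number of Variables}\label{sec:linear}

We will restrict the excess to a few affine subspaces of small dimension. They come from the expanders of Guruswami et al. \cite{GUV}, in the linear form due to Cheraghchi \cite[Corollary 2.23]{Che}; see also \cite[Sections 2 and 3]{CI}. Implied constants in this section may depend on $\alpha$.

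\begin{theorem}\label{thm:guv}\cite{GUV,Che}
Fix $\alpha>0$. Given integers $1\le\kappa\le n$ and $0<\epsilon\le1/2$, we can construct in deterministic time $(n/\epsilon)^{O(1)}$ linear maps $\pi_1,\ldots,\pi_q:\F^n\to\F^r$, where $q=(n/\epsilon)^{O(1)}$ and $r\le(1+\alpha)\kappa+O(\log(n/\epsilon))$, such that
\begin{equation}\label{eq:expand}
\frac1q\sum_{i=1}^q|\pi_i(X)|\ge(1-\epsilon)|X|\quad\mbox{for all } X\subseteq\F^n \mbox{ with } |X|\le2^\kappa.
\end{equation}
\end{theorem}

\begin{lemma}\label{lem:restrict}
Fix $\alpha>0$ and let $f$ be the excess of a reduced instance. In time $(mk)^{O(1)}$ we can find affine maps $\rho_1,\ldots,\rho_q:\F^r\to\F^n$, where $q=k^{O(1)}$ and
$$r\le(1+\alpha)(2k+\log m)+O(\log 2k),$$
such that every $f\circ\rho_i$ has non-negative mean and, if $\max f\ge2k$, then $\max(f\circ\rho_i)\ge2k$ for some $i$.
\end{lemma}
\begin{proof}
Apply Theorem \ref{thm:guv} with $\epsilon=1/(16k)$ and $\kappa=\min\{n,2k+\lceil\log m\rceil\}$, and let $K_i=\ker\pi_i$. The function $f_{K_i}$ has mean zero, so the method of conditional expectations finds $x^i$ with $f_{K_i}(x^i)\ge0$. Put $\rho_i(z)=x^i+\pi_i^\top z$. The image of $\rho_i$ is $U_i=x^i+K_i^\perp$, and the mean of $f\circ\rho_i$ is $f_{K_i}(x^i)\ge0$.

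Let $x^*$ maximize $f$. Suppose that $f(x^*)\ge2k$ but $f<2k$ on every $U_i$. Call $i$ \emph{good} for a subspace $H$ if $H\cap K_i=\{0\}$ and the mean of $f$ on $U_i\cap(x^*+H^\perp)$ is at least $\dim H$. (The first condition makes this intersection nonempty, and so a coset of $(H+K_i)^\perp$.) We show by induction that for $t=0,\ldots,2k$ there is a subspace of dimension $t$ for which at least $(1-6\epsilon t)q$ indices are good. For $t=2k$ this number is positive, which contradicts $f<2k$ on every $U_i$.

All indices are good for $\{0\}$. Let $H$ be the subspace found for some $t<2k$. List the cosets $C\ne H$ of $H$ with $f_C(x^*)\ne0$ as $C_1,\ldots,C_s$, so that the integers $\beta_j=f_{C_j}(x^*)$ satisfy $|\beta_1|\ge\cdots\ge|\beta_s|$. Clearly $s\le m$. For every coset $C$ of $H$,
\begin{equation}\label{eq:sign}
f_C(x^*+y)=\chi_u(y)f_C(x^*)\qquad(y\in H^\perp,\ u\in C).
\end{equation}
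If $s=0$, then $f$ equals $f(x^*)$ on all of $x^*+H^\perp$. This set meets $U_i$ for every good $i$, a contradiction. So $s\ge1$. Call $|\beta_j|$ the weight of $C_j$ and let $\beta=\sum_j|\beta_j|$. Since $\sum_j\beta_j=f(x^*)-f_H(x^*)\ge0$, the cosets with $\beta_j>0$ have total weight at least $\beta/2$.

For a given $i$, say that two listed cosets \emph{collide} if they have the same image under $\pi_i$. A coset is \emph{late} if it collides with an earlier one. It is \emph{dominant} if its weight exceeds the total weight of the other cosets colliding with it. By (\ref{eq:expand}) for $C_1\cup\cdots\cup C_j$, on average over $i$ at most $\epsilon j$ of the first $j$ cosets are late. As the weights are non-increasing, summation by parts shows that the late cosets have average total weight at most $\epsilon\beta$. A coset that is neither late nor dominant weighs no more than the late cosets colliding with it. Thus the non-dominant cosets have average total weight at most $2\epsilon\beta$. Hence some $C_j$ with $\beta_j>0$ is dominant for all but at most $4\epsilon q$ indices.

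Let $H'=H\cup C_j$, a subspace of dimension $t+1$. If $H'\cap K_i\ne\{0\}$ then $|\pi_i(H')|\le|H'|/2$, and by (\ref{eq:expand}) this happens for at most $2\epsilon q$ indices. Let $i$ be good for $H$ and outside both exceptional sets, and take $x\in U_i\cap(x^*+H'^\perp)$. The mean of $f$ on this intersection is
$$f_{H'+K_i}(x)=f_{H+K_i}(x)+f_{C_j+K_i}(x).$$
The first term is at least $t$. By (\ref{eq:sign}), the second is $\beta_j$ plus a term $\pm\beta_l$ for each other $C_l$ colliding with $C_j$. As $C_j$ is dominant, this is a positive integer. So $i$ is good for $H'$, which completes the induction.\qed
\end{proof}

\begin{theorem}\label{thm:linear}
For every fixed $\delta>0$, {\sc MaxLin2-AA}[$k$] can be solved in deterministic time $(4+\delta)^k|S|^{O(1)}$ and has a deterministic kernel with at most $(2+\delta)k$ variables and parameter $k^{O(1)}$.
\end{theorem}
\begin{proof}
Let $f$ be the excess of a reduced instance and take $\alpha$ small in terms of $\delta$. By Lemma \ref{lem:restrict}, the instance is solved by evaluating $f$ at the points $\rho_i(z)$. There are $q2^r\le4^{(1+\alpha)k}(2mk)^{O(1)}$ of them, which gives the running time.

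We turn to the kernel. If $m\le2k$, the instance already has at most $2k$ variables. If $m\ge2^{\alpha k}$, or if $k$ is below a constant depending on $\delta$, the algorithm above takes polynomial time. In the remaining case Lemma \ref{lem:restrict} takes polynomial time and gives $r\le(1+\alpha)(2+\alpha)k+O(\log k)$. If some $f\circ\rho_i$ has mean at least $2k$, the answer is {\sc Yes}. Otherwise, repeat maps until $q$ is a power of two, index them by $\F^{\log q}$, and define
$$g(z,y)=q\,f(\rho_y(z))=\sum_{u,w\in\F^{\log q}}\chi_u(y+w)f(\rho_w(z)).$$
The right-hand side shows that $g$ is integral and that its expansion can be found in polynomial time. Its mean $\mu$ is an integer with $0\le\mu<2kq$. We have $\max f\ge2k$ if and only if $\max g\ge2kq$. So the system with excess $2(g-\mu)$ and parameter $2kq-\mu$ is an equivalent instance. It has $r+\log q\le(2+\delta)k$ variables, and its size is bounded by a function of $k$.\qed
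\end{proof}

\section{Small Circuits for the Excess}\label{sec:circuit}

The aim of this section is to evaluate an integral function $f$ with small $\Ex|f|$ while storing few of its coefficients. We split $\F^n$ repeatedly by random hyperplanes. For a fixed $x$, the sums $f_C(x)$ over the cells $C$ of one level form an integer-valued function whose large Fourier coefficients can be learnt from a few cells. Rounding then predicts $f_C(x)$ exactly for most other cells, and these predictions supply the values needed to learn the next coarser level. Some cells cannot be predicted in this way, but almost all such failures are caused by vectors that do not depend on $x$ and can be found in advance.

We need three lemmas. For $\theta>0$ let
$$\clip_\theta(z)=\max\{-\theta,\min\{\theta,z\}\}\quad\mbox{and}\quad\shr_\theta(z)=z-\clip_\theta(z).$$
Both functions are odd. The function $\shr_\theta$ is 1-Lipschitz and vanishes on $[-\theta,\theta]$.

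\begin{lemma}\label{lem:GL}\cite{GL,KM}
Let $0<\tau,\gamma<1$, and suppose we can query a function $g:\F^n\to[-1,1]$ whose values are multiples of $2^{-s}$. In randomized time polynomial in $n$, $s$, $1/\tau$ and $\log(1/\gamma)$, we can find a set $Z$ such that, with probability at least $1-\gamma$,
$$\{v:|\hat g(v)|\ge\tau\}\subseteq Z\subseteq\{v:|\hat g(v)|\ge\tau/2\}.$$
\end{lemma}

This is often stated for functions with values $\pm1$ \cite[Section 3.5]{OD}. To reduce to that case, add $s+1$ variables encoding an integer $0\le z<2^{s+1}$, and let $g'(x,z)$ be $1$ if $z<2^s(1+g(x))$ and $-1$ otherwise. Then $\widehat{g'}(v,0)=\hat g(v)$.

In the next lemma it is essential that the number of queries is linear in $1/\theta$.

\begin{lemma}\label{lem:recover}
Let $1\le d\le N$, and let $B\ge1$ and $1/\theta\ge1$ be powers of two. In time $(NB/\theta)^{O(1)}$ we can choose at random a set $Q\subseteq\F^d$ of size $O(N^2B^2/\theta)$, together with a deterministic procedure, such that the following holds. Let $F:\F^d\to\mathbb{Z}$ be any fixed function with $\sum_{y\ne0}|\hat F(y)|\le B$. With probability at least $1-2^{-N}$ the procedure, given the values of $F$ on $Q$, returns the Fourier expansion of a function $P$ with
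\begin{equation}\label{eq:recover}
\Big|P(a)-\sum_y\shr_\theta(\hat F(y))\chi_y(a)\Big|\le\frac18\quad\mbox{for all }a\in\F^d.
\end{equation}
On every input, the procedure takes time polynomial in $NB/\theta$ and the input length.
\end{lemma}
\begin{proof}
Let $\eta=\theta/(32B)$ and $2^b=2^{10}B^2/\theta$. Choose $2N+1$ independent uniformly random $d\times b$ matrices $T$ over $\F$. Let $Q$ consist of the points $e+Tw$, where $T$ is a chosen matrix, $w\in\F^b$, and $e$ is $0$ or one of the unit vectors $e_1,\ldots,e_d$. From the values on $Q$ compute, for all $z\in\F^b$,
$$u_{T,e}(z)=2^{-b}\sum_wF(e+Tw)\chi_z(w)=\sum_{y:\,T^\top y=z}\hat F(y)\chi_y(e).$$
For each pair $(T,z)$, put into a set $\Lambda$ the vector whose $i$th coordinate is $1$ exactly when $u_{T,e_i}(z)u_{T,0}(z)<0$. For $y\in\Lambda$, let $p(y)$ be the median of $u_{T,0}(T^\top y)$ over the chosen matrices. Return $P=\sum_{y\in\Lambda}\shr_\theta(p(y))\chi_y$.

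Call $T$ \emph{accurate} for $y$ if the sum of $|\hat F(y')|$ over all $y'\ne y$ with $T^\top y'=T^\top y$ is at most $\eta$. Each $y'\neq y$ appears in this sum with probability $2^{-b}$. Treating $y'=0$ separately and applying Markov's inequality to the rest, we see that $T$ is inaccurate with probability at most $2^{-b}+B/(\eta2^b)\le1/16$. So a majority of the matrices are inaccurate for $y$ with probability at most $2^{2N+1}16^{-N-1}\le4^{-N}$. Hence, with probability at least $1-2^{-N}$, every $y\in\F^d$ has an accurate majority.

In that case $\Lambda$ contains all $y$ with $|\hat F(y)|>\eta$, and $|p(y)-\hat F(y)|\le\eta$ on $\Lambda$. A vector with $|\hat F(y)|\le\theta/2$ contributes neither to $P$ nor to the sum in (\ref{eq:recover}). There are at most $1+2B/\theta\le3B/\theta$ other vectors. All of them lie in $\Lambda$, and each contributes an error of at most $\eta$. The total error is at most $3/32$.\qed
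\end{proof}

A \emph{random affine map} is a map $h(v)=Av+c$, where the matrix $A$ and the vector $c$ are uniform and independent. Its values at affinely independent points are uniform and independent. Over $\F$, any three distinct points are affinely independent, and four distinct points are affinely dependent exactly when their sum is zero.

\begin{lemma}\label{lem:fourth}
Let $g:\F^n\to\mathbb{R}$ satisfy $\max|\hat g|\le\tau$, $\Ex g^2\le\sigma2^d$ and $\max|g|\le\mu2^d$, where $\mu\le1/8$. Fix $x\in\F^n$ and $a\in\F^d$, and let $C=h^{-1}(a)$ for a random affine map $h:\F^n\to\F^d$. Then
$$\Pr\big(|g_C(x)|>1/4\big)\le2^{12}\sigma(\tau^2+3\sigma+\mu^2).$$
\end{lemma}
\begin{proof}
Let $p=2^{-d}$, $\psi_v=\hat g(v)\chi_v(x)$ and
$$\xi_v=\mathbf{1}[v\in C]-p=p\sum_{y\ne0}\chi_y(h(v)+a).$$
Then $p\sum_v\psi_v^2\le\sigma$, $\Ex\xi_v=0$ and $\Ex\xi_v^4\le\Ex\xi_v^2\le p$. Put $X=\sum_v\psi_v\xi_v=g_C(x)-pg(x)$, and expand $\Ex X^4$ as a sum over quadruples $(v_1,v_2,v_3,v_4)$.

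Constant quadruples contribute at most $p\sum_v\psi_v^4\le\sigma\tau^2$. Quadruples made of two different pairs contribute at most $3\sigma^2$. By independence, any other quadruple contributes zero unless its entries are distinct and sum to zero. In that case $h(v_4)$ is the sum of the independent vectors $h(v_1),h(v_2),h(v_3)$, and the character formula for $\xi_v$ gives $\Ex\prod_i\xi_{v_i}=p^4(2^d-1)\le p^3$. The sum of $\prod_i\psi_{v_i}$ over all quadruples with sum zero is $\Ex g^4$, and the terms of this sum with a repeated entry are non-negative. So the quadruples with distinct entries contribute at most $p^3\Ex g^4\le\sigma\mu^2$.

Finally, $|pg(x)|\le1/8$, so $|g_C(x)|>1/4$ implies $|X|>1/8$. The lemma follows from Markov's inequality for $X^4$.\qed
\end{proof}

\begin{theorem}\label{thm:circuit}
There is a randomized algorithm that takes an integral function $f:\F^n\to\mathbb{R}$ with $m$ non-zero coefficients and positive integers $t$ and $L\ge\max|\hat f|$, runs in time $(nmLt)^{O(1)}$, and outputs a Boolean circuit of size $(nLt)^{O(1)}$. If $\Ex|f|\le L$, then with probability at least $1-2^{-t}$ the circuit computes $f(x)$ for every $x\in\F^n$.
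\end{theorem}
\begin{proof}
Let $D=n+7$, and let $N$ be the least power of two that is at least $D$, $L$ and a sufficiently large absolute constant. Set
$$B=N^3,\qquad\tau=N^{-6},\qquad\theta=N^{-25}.$$
For $1\le d\le D$ let $g^{(d)}(x)=\clip_{\theta2^d}(f(x))$. The values of $g^{(d)}$ are multiples of $\theta$ of absolute value at most $mL$. After scaling by a power of two, Lemma \ref{lem:GL} finds in the allowed time sets $Z_1,\ldots,Z_D$ such that, with probability at least $1-2^{-t-1}$, for all $d$
\begin{equation}\label{eq:Z}
\{v:|\hat g^{(d)}(v)|\ge\tau\}\subseteq Z_d\subseteq\{v:|\hat g^{(d)}(v)|\ge\tau/2\}.
\end{equation}
These sets are fixed from now on. We first build a random circuit of size $N^{O(1)}$ that is likely to be correct on any one input.

\smallskip\noindent\emph{Construction.}
Choose a random affine map $h:\F^n\to\F^D$. Let $h_d(v)=A_dv+c_d$ consist of the first $d$ coordinates of $h(v)$, and let $h'_d(v)$ be $h_d(v)$ with its last coordinate flipped. A string $a\in\F^d$ defines the \emph{cell} $C(a)=h_d^{-1}(a)$. For an input $x$, put
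$$F_d(a)=f_{C(a)}(x)\in\mathbb{Z}.$$
The only value of $F_0$ is $f(x)$. For $d<D$ we have $F_d(a)=F_{d+1}(a0)+F_{d+1}(a1)$. If $h$ is injective and $v\in C(a)$, then $C(a)$ is the disjoint union of $\{v\}$ and the cells $C(h'_j(v))$, $d<j\le D$. Hence
\begin{equation}\label{eq:path}
F_d(a)=\hat f(v)\chi_v(x)+\sum_{j=d+1}^DF_j(h'_j(v)).
\end{equation}

Independently of $h$, choose for each $1\le d\le D$ a set $Q_d\subseteq\F^d$ and a procedure as in Lemma \ref{lem:recover}. Let $Q_0$ consist of the empty string. For $1\le d\le D$ let $Q'_d=\{a0,a1:a\in Q_{d-1}\}$. Then
\begin{equation}\label{eq:count}
\sum_{d=1}^D|Q'_d|=O(N^9/\theta).
\end{equation}
If $h$ is not injective, the circuit outputs $0$. Otherwise it carries out the following algorithm, in which $\lfloor z\rceil$ is the integer nearest to $z$.

\begin{center}
\fbox{~\begin{minipage}{11cm}
\textsc{Algorithm $\cal E$} (input $x\in\F^n$)

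\smallskip
For $a\in Q_D$, set $\Phi_D(a)=\hat f(v)\chi_v(x)$ if $C(a)=\{v\}$, and $\Phi_D(a)=0$ if $C(a)$ is empty. Then, for $d=D,D-1,\ldots,1$:
\begin{enumerate}
\item Apply the procedure of Lemma \ref{lem:recover} to the values $\Phi_d(a)$, $a\in Q_d$, obtaining a function $P_d$.
\item For each $a\in Q'_d$ with $C(a)\cap Z_d=\emptyset$, set $\Psi_d(a)=\lfloor P_d(a)\rceil$.
\item For each other $a\in Q'_d$, take the lexicographically first $v\in C(a)\cap Z_d$ and set
$$\Psi_d(a)=\hat f(v)\chi_v(x)+\sum_{j=d+1}^D\lfloor P_j(h'_j(v))\rceil.$$
\item For each $a\in Q_{d-1}$, set $\Phi_{d-1}(a)=\clip_{N2^N}(\Psi_d(a0)+\Psi_d(a1))$.
\end{enumerate}
Output the value of $\Phi_0$.
\smallskip
\end{minipage}~}
\end{center}

Neither the choice between Steps 2 and 3 nor the vectors $v$ used by the algorithm depend on $x$. We find them in advance, by Gaussian elimination for $Q_D$ and by scanning the sets $Z_d$ for the rest. We store them together with their coefficients $\hat f(v)$, the map $h$ and the random choices from Lemma \ref{lem:recover}. This takes $N^{O(1)}$ bits. With these data the algorithm needs neither $f$ nor the sets $Z_d$, and it runs in time $N^{O(1)}$ on every input. So it can be converted into a circuit of size $N^{O(1)}$ in the allowed time.

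\smallskip\noindent\emph{Correctness on one input.}
Assume $\Ex|f|\le L$ and (\ref{eq:Z}), and fix $x$. Put $R_d(a)=g^{(d)}_{C(a)}(x)$. Writing the indicator of $h_d(v)=a$ as $2^{-d}\sum_y\chi_y(A_dv+c_d+a)$, we obtain
\begin{equation}\label{eq:alias}
\hat F_d(y)=2^{-d}\chi_y(c_d)\,f(x+A_d^\top y).
\end{equation}
The same formula holds for $R_d$ with $g^{(d)}$ in place of $f$. Therefore $\hat R_d(y)=\clip_\theta(\hat F_d(y))$, and
\begin{equation}\label{eq:split}
\sum_y\shr_\theta(\hat F_d(y))\chi_y=F_d-R_d.
\end{equation}
Consider the following events, in which $1\le d\le D$.
\begin{description}
\item[(E1)] The map $h$ is not injective.
\item[(E2)] For some $d$, the procedure applied to the true values of $F_d$ on $Q_d$ returns a function violating (\ref{eq:recover}).
\item[(E3)] For some $d$ and $a\in Q'_d$, we have $C(a)\cap Z_d=\emptyset$ and $|R_d(a)|>1/4$.
\item[(E4)] For some $d<j\le D$, $a\in Q'_d$ and $v\in Z_d$, we have $h_d(v)=a$ and $|R_j(h'_j(v))|>1/4$.
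\end{description}
Suppose none of them occurs. We claim that $\Phi_d=F_d$ on $Q_d$ for all $d$, so that the output is $f(x)$. This is clear for $d=D$. Assume it for all levels $j\ge d$, where $d\ge1$. By (\ref{eq:recover}) and (\ref{eq:split}), $|P_j-F_j|\le1/8+|R_j|$ everywhere for these $j$. Each value rounded in Steps 2 and 3 is thus within $3/8$ of the corresponding value of $F_j$, and is rounded to it. By (\ref{eq:path}), $\Psi_d=F_d$ on $Q'_d$. Since $|F_{d-1}|\le L2^n\le N2^N$, Step 4 gives $\Phi_{d-1}=F_{d-1}$ on $Q_{d-1}$, as claimed.

\smallskip\noindent\emph{Probability of the four events.}
Event (E1) has probability at most $2^{n-D}=2^{-7}$.

For $y\ne0$ the point $x+A_d^\top y$ is uniform in $\F^n$. By (\ref{eq:alias}), the expectation of $\sum_{y\ne0}|\hat F_d(y)|$ is at most $L$. The choices in Lemma \ref{lem:recover} are independent of $h$, so (E2) has probability at most $D(L/B+2^{-N})=O(1/N)$.

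For the last two events, fix the sets $Q_d$ and use the randomness of $h$. Since $|g^{(d)}|\le\min\{\theta2^d,|f|\}$, we have
\begin{equation}\label{eq:energy}
\sum_v\hat g^{(d)}(v)^2\le N\theta2^d,\qquad\mbox{and hence}\qquad|Z_d|\le4N\theta2^d/\tau^2.
\end{equation}

For (E3), let $g$ be obtained from $g^{(d)}$ by deleting the Fourier terms indexed by $Z_d$. If $C(a)\cap Z_d=\emptyset$, then $R_d(a)=g_{C(a)}(x)$. By (\ref{eq:Z}) and (\ref{eq:energy}), $\max|\hat g|\le\tau$, $\Ex g^2\le N\theta2^d$ and
$$\max|g|\le\theta2^d+\frac2\tau\sum_{v\in Z_d}\hat g^{(d)}(v)^2\le\frac{3N\theta}{\tau}\,2^d.$$
Apply Lemma \ref{lem:fourth} with $\sigma=N\theta=N^{-24}$ and $\mu=3N\theta/\tau=3N^{-18}$. For each $a$, it gives $\Pr(|g_{C(a)}(x)|>1/4)=O(N\theta\tau^2)$. By (\ref{eq:count}), event (E3) has probability $O(N^{10}\tau^2)=O(N^{-2})$.

For (E4), fix $d,j,a,v$ and condition on the value of $h(v)$. The vectors $h_j(u)$, $u\ne v$, remain uniform and pairwise independent, and $v\notin C(h'_j(v))$. So $R_j(h'_j(v))$ has conditional mean
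$$2^{-j}\big(g^{(j)}(x)-\hat g^{(j)}(v)\chi_v(x)\big),$$
which is at most $2\theta$ in absolute value. By (\ref{eq:energy}), its conditional variance is at most $N\theta$. Its conditional second moment is therefore at most $2N\theta$, and it exceeds $1/4$ in absolute value with conditional probability at most $32N\theta$. Also, $\Pr(h_d(v)=a)=2^{-d}$. Summing over $(d,a)$, $v$ and $j$ by means of (\ref{eq:count}) and (\ref{eq:energy}), we bound the probability of (E4) by
$$O\Big(\frac{N^9}{\theta}\Big)\cdot\frac{4N\theta}{\tau^2}\cdot N\cdot32N\theta=O\Big(\frac{N^{12}\theta}{\tau^2}\Big)=O\Big(\frac1N\Big).$$
Altogether, the circuit errs on $x$ with probability at most $2^{-7}+O(1/N)\le1/16$.

\smallskip\noindent\emph{All inputs.}
Keeping the sets $Z_d$, construct $2(n+t)+1$ such circuits independently and output the median of their values. For a fixed $x$, a majority of them err with probability at most $2^{2(n+t)+1}16^{-(n+t+1)}\le4^{-(n+t)}$. So the median is wrong for some $x$ with probability at most $2^{-t-1}$. Adding the probability that (\ref{eq:Z}) fails completes the proof.\qed
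\end{proof}

\begin{remark}
A second-moment bound would not suffice for (E3). It gives probability $O(N\theta)$ for each cell, and the factor $\theta$ is cancelled by the number of cells in (\ref{eq:count}). Removing $Z_d$ gains the factor $\tau^2$. Its price is the factor $\tau^{-2}$ in the estimate for (E4), which is absorbed by choosing $\theta$ after $\tau$.
\end{remark}

\section{Applications of Theorem \ref{thm:circuit}}\label{sec:appl}

\begin{theorem}\label{thm:main}
The problem {\sc MaxLin2-AA}[$k$] has a randomized kernel of size and parameter $k^{O(1)}$, with error probability at most $2^{-k}$. Every equation of the kernel has at most three variables.
\end{theorem}
\begin{proof}
Let $f$ be the excess of a reduced instance. We first either solve the instance or obtain a circuit of size $k^{O(1)}$ for $f$. If $m\le2k$, such a circuit simply adds up the terms of $f$. So let $m>2k$.

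We have $|f|\le2km$. By Hoeffding's inequality, $O(k^3m^2)$ random evaluations estimate $\Ex|f|$ to within $1$ with probability at least $1-2^{-k-1}$. If the estimate is at least $4k+1$, answer {\sc Yes}. By Lemma \ref{lem:norm}, this is correct whenever the estimate is accurate. Otherwise, apply Theorem \ref{thm:circuit} with $L=4k+2$ and $t=k+1$. This takes polynomial time and returns a circuit of size $k^{O(1)}$. The total probability of a wrong answer or a wrong circuit is at most $2^{-k}$.

Append to the circuit a test of whether its value is at least $2k$. Introduce a variable for each input and each gate. Take one constraint for each gate, stating that it is evaluated correctly, and one stating that the test succeeds. These $s=k^{O(1)}$ constraints have at most three variables each. If the circuit computes $f$, they are simultaneously satisfiable exactly when $\max f\ge2k$.

Let $g$ be eight times the number of satisfied constraints. The Fourier coefficients of a $\{0,1\}$-valued function of three variables are multiples of $1/8$. So $g$ is integral, it has $O(s)$ terms, each with at most three variables, and its coefficients are at most $8s$ in absolute value. Let $\mu$ be its mean. Output the system with excess $2(g-\mu)$ and parameter $8s-\mu$. By Remark \ref{rem:excess}, this is a {\sc Yes}-instance if and only if $\max g\ge8s$, that is, if and only if all the constraints can be satisfied.\qed
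\end{proof}

\begin{remark}\label{rem:lower}
The last step of the proof turns the satisfiability of any circuit of size $s$ into an instance with parameter $O(s)$. Hence a kernel with $O(k^{1-\gamma})$ variables, for some fixed $0<\gamma<1$, would decide satisfiability of such circuits in time $2^{O(s^{1-\gamma})}$. Unless this is possible, the exponent of $k$ in the number of variables in Theorem \ref{thm:linear} is optimal.
\end{remark}

Theorem \ref{thm:circuit} can also be stated in the language of \cite{GS,San,STV}. The \emph{spectral norm} of $\varphi:\F^n\to\mathbb{R}$ is $\sum_x|\hat\varphi(x)|$.

\begin{corollary}
If $\varphi:\F^n\to\mathbb{Z}$ has spectral norm at most $L$, where $L$ is a positive integer, then the map $x\mapsto2^n\hat\varphi(x)$ is computed by a Boolean circuit of size $(nL)^{O(1)}$.
\end{corollary}
\begin{proof}
The function $f=2^n\hat\varphi$ has Fourier coefficients $\hat f(v)=\varphi(v)$. So it is integral, and $\max|\hat f|\le\Ex|f|=\sum_x|\hat\varphi(x)|\le L$. Apply Theorem \ref{thm:circuit} with $t=1$.\qed
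\end{proof}

\section{Open Problems}\label{sec:open}

We do not know whether {\sc MaxLin2-AA}[$k$] has a \emph{deterministic} kernel of polynomial size, or even one with one-sided error. Deterministic sparse recovery is available \cite{CI}. The main obstacle is to choose $k^{O(1)}$ maps $h$, most of which work for each of the $2^n$ inputs.

The degree of the polynomial in Theorem \ref{thm:main} is large, and we have not tried to minimize it. What is the least possible degree? Can a single kernel have both $O(k)$ variables and $k^{O(1)}$ equations?

By the reduction in Remark \ref{rem:lower}, an algorithm of running time $2^{o(k)}|S|^{O(1)}$ would solve {\sc 3-Sat} in time subexponential in the number of clauses. Such algorithms for {\sc 3-Sat} have recently been announced, and Kundu et al. \cite{KPSXZ} study which parameterized problems would inherit the speed-up. It would be interesting to know whether {\sc MaxLin2-AA}[$k$] is among them.

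\end{document}
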